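\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}

\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bq}{\begin{quotation}}
\newcommand{\eq}{\end{quotation}}

\begin{document}

\title{Tempered homogeneous spaces\\ and the Steinberg module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Benoist and Kobayashi have shown that, for a complex semisimple Lie group
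$G$ and a connected complex subgroup $H$, the temperedness of $L^2(G/H)$ is
equivalent to each of four algebraic conditions, one of which is the
existence of a regular element in $\g h^\perp$. We give a short proof of
this theorem, with no classification and no induction on the dimension.
The main step is a count of weights in the Steinberg module, after
reduction modulo a large prime.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A unitary representation of a Lie group $G$ is \emph{tempered} if it is
weakly contained in $L^2(G)$. In the series \cite{BK1,BK2,BK3,BK4}, Benoist
and Kobayashi determined when $L^2(G/H)$ has this property. Their answer is
most complete for complex groups, and our purpose is to prove it again by a
much shorter route.

\subsection{The five conditions}

\bq
We first recall the statement.
\eq

Let $G$ be a connected complex semisimple Lie group with Lie algebra $\g g$.
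Let $\g h\subset\g g$ be any complex Lie subalgebra, and $H$ the closure in
$G$ of the corresponding connected subgroup. We write $\g h^\perp$ for the
orthogonal of $\g h$ under the Killing form $\kappa$, and
$\overline{\Ad G\,\g h}$ for the closure of the orbit of $\g h$ in the
Grassmannian of $\g g$. An element of $\g g$ is \emph{regular} if its
centralizer has dimension $\operatorname{rank}\g g$. When $Y$ acts on a
complex vector space $V$ with eigenvalues $\lambda_1,\dots,\lambda_m$, we set
\[
\rho_V(Y):=\tfrac12\textstyle\sum_i|\operatorname{Re}\lambda_i| .
\]
The conditions of \cite{BK4}, with the names given there, are
\begin{eqnarray*}
Tem(\g g,\g h)&:& L^2(G/H)\text{ is tempered},\\
Rho(\g g,\g h)&:& \rho_{\g h}\le\rho_{\g g/\g h}\text{ on }\g h,\\
Sla(\g g,\g h)&:& \overline{\Ad G\,\g h}\text{ contains a solvable Lie algebra},\\
Tmu(\g g,\g h)&:& \text{some maximal unipotent subalgebra meets $\g h$ in }\{0\},\\
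Orb(\g g,\g h)&:& \g h^\perp\text{ contains a regular element}.
\end{eqnarray*}
Since $\rho_{\g g}=\rho_{\g h}+\rho_{\g g/\g h}$, the inequality in $Rho$
can also be written $2\rho_{\g h}\le\rho_{\g g}$, or
$\rho_{\g g}\le2\rho_{\g g/\g h}$.

\begin{Thm}[Benoist--Kobayashi {\cite[Thm.~1.6]{BK4}}]\label{main}
For every complex Lie subalgebra $\g h$ of a complex semisimple Lie algebra
$\g g$, the conditions $Tem$, $Rho$, $Sla$, $Tmu$ and $Orb$ are equivalent.
\end{Thm}

\begin{Cor}[{\cite[Cor.~1.7 and 1.8]{BK4}}]\label{clopen}
The condition $Sla$ is open and closed in the variety of subalgebras of
$\g g$. In particular, if $\g h$ satisfies it, so does every element of
$\overline{\Ad G\,\g h}$.
\end{Cor}

\begin{proof}
By continuity of eigenvalues $Rho$ is closed, and $Tmu$ is open.
\end{proof}

\subsection{Earlier work}

\bq
The difficulty lies in deducing $Rho$ from $Sla$, $Tmu$ or $Orb$.
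\eq

The equivalence $Tem\Leftrightarrow Rho$ holds for real groups as well. It
was proved in \cite{BK1} for reductive $H$ and in \cite{BK2} in general; see
Benoist and Liang \cite{BL} for a quantitative version.

For reductive $\g h$, the proof of $Sla\Rightarrow Rho$ in \cite{BK4} rests
on the case-by-case classification carried out in \cite{BK3}. The general
case is reduced to that one by induction on $\dim\g g$. The induction leaves
the class of reductive groups, so that the criterion of \cite{BK2} has first
to be extended to all algebraic groups, and its main step is a direct
integral decomposition. Benoist and Kobayashi remark that they know no
more direct proof of the last assertion of Corollary~\ref{clopen}, although
it concerns only Lie algebras.

The proof below uses no result of \cite{BK1,BK2,BK3,BK4}, and it obtains
Corollary~\ref{clopen} without unitary representations. The extensions to
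non-reductive $G$ in \cite{BK4} are not needed, and we do not reprove them.

\subsection{Strategy of proof and organization}

Chapter~\ref{easy} contains the elementary implications
\[
Rho\Longrightarrow Sla\Longrightarrow Tmu\Longrightarrow Orb\Longrightarrow Sla .
\]
The use of Borel's fixed point theorem in the orbit closure, and the proof of
$Sla\Rightarrow Tmu$, are taken from \cite[Sect.~2]{BK4}. Two short
computations with roots replace the structure theory and the induction used
there.

Chapter~\ref{hard} proves $Tmu\Rightarrow Rho$, and is the heart of the
paper. Grade everything by an element $Y$ normalizing $\g h$, and reduce
modulo $p$. The degrees of the Steinberg module $\St$ spread over an interval
of length $(p-1)\rho_{\g g}(Y)$. The condition $Tmu$ forces $\St$ to contain
a nonzero $\g h$-submodule whose degrees spread over a length bounded
independently of $p$. This submodule generates $\St$, and by the
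Poincar\'e--Birkhoff--Witt theorem the process adds at most
$2(p-1)\rho_{\g g/\g h}(Y)$ to the length. Letting $p\to\infty$ gives $Rho$.
Restricting $\St$ to subgroups is a familiar tool in the theory of Frobenius
splitting, see for instance \cite{HT}; we have not found it applied to the
present question.

A reader who grants the criterion of \cite{BK2}, as \cite{BK4} does, can stop
there. To make the paper self-contained, Chapter~\ref{tem} proves
$Tem\Leftrightarrow Rho$. The direct implication and the passage through a
parabolic subgroup follow \cite{BK2}. The volume estimates of \cite{BK1,BK2}
are replaced by a single remark: in an algebraic family of maps, the graphs
have bounded volume. This is the principle behind Gromov's bound for the
entropy of holomorphic maps \cite{Gr}.

\section{Sla, Tmu and Orb}\label{easy}

We fix a Cartan subalgebra $\g t$ of $\g g$, a system of positive roots, and
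a Chevalley basis with elements $e_\alpha,f_\alpha,h_\alpha=[e_\alpha,f_\alpha]$.
Let $\g b=\g t\oplus\g n$ be the associated Borel subalgebra and $\g b^-$ the
opposite one. The maximal unipotent subalgebras are the conjugates of $\g n$.
Let $\g a$ be the real span of the $h_\alpha$, let $\g a^+$ be the closed
positive chamber, and let $\delta$ be half the sum of the positive roots.
Then $\rho_{\g g}=2\delta$ on $\g a^+$.

We recall that $G$ is an algebraic group and that $\overline{\Ad G\,\g h}$ is
a projective variety whose points are Lie subalgebras. All five conditions
are invariant under conjugation of $\g h$.

\subsection{From Rho to Tmu}

\bq
We look at a limit algebra normalized by $\g b$.
\eq

\begin{Prop}\label{rhosla}
One has $Rho(\g g,\g h)\Longrightarrow Sla(\g g,\g h)\Longrightarrow Tmu(\g g,\g h)$.
\end{Prop}

\begin{proof}
Assume $Rho(\g g,\g h)$. By Borel's fixed point theorem \cite[10.4]{Bo},
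some $\g h'\in\overline{\Ad G\,\g h}$ is normalized by $\g b$. By continuity
of eigenvalues, $\g h'$ satisfies $Rho$. We claim that $\g h'\subset\g b$.

If not, the parabolic subalgebra $\g h'+\g b$ contains $f_\alpha$ for a
simple root $\alpha$. Being $\g t$-stable, $\g h'$ contains $f_\alpha$, hence
also $h_\alpha$. It then contains $[h_\alpha,e_\beta]=\beta(h_\alpha)e_\beta$
for every $\beta>0$. Therefore
\[
2\rho_{\g h'}(h_\alpha)\ \ge\ 2+\textstyle\sum_{\beta>0}|\beta(h_\alpha)|
\ =\ 2+\rho_{\g g}(h_\alpha),
\]
which contradicts $Rho$. So $\g h'$ is solvable.

Assume now $Sla(\g g,\g h)$. Some element of $\overline{\Ad G\,\g h}$ lies in
$\g b^-$, and so meets $\g n$ in $\{0\}$. This open property is then shared
by a conjugate of $\g h$.
\end{proof}

\subsection{From Tmu to Orb and back}

\bq
We look at a limit algebra normalized by a principal nilpotent element and
orthogonal to it.
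\eq

Let $f$ be the sum of the $f_\alpha$ for $\alpha$ simple, and let $T\in\g a$
take the value $1$ on every simple root. Write $\g g=\bigoplus_j\g g_j$ for
the eigenspaces of $\ad T$. The elements $f$ and $2T$ belong to an
$\g{sl}_2$-triple, so $\ad f\colon\g g_j\to\g g_{j-1}$ is injective for
$j\ge1$.

\begin{Fact}[Kostant \cite{Ko}]\label{kostant}
An element of $\g g$ is regular if and only if it is conjugate to an element
of $f+\g b$.
\end{Fact}

\begin{Prop}\label{orbsla}
One has $Tmu(\g g,\g h)\Longrightarrow Orb(\g g,\g h)\Longrightarrow Sla(\g g,\g h)$.
\end{Prop}

\begin{proof}
If $\g h\cap\g n=\{0\}$, then $\g h^\perp+\g b=\g g$. So $\g h^\perp$ meets
$f+\g b$, and contains a regular element.

Assume now $Orb(\g g,\g h)$. After conjugation, $\g h^\perp$ contains some
$X\in f+\g b$. Since $e^{-t}\Ad(e^{-tT})X\to f$ as $t\to+\infty$, the
projective variety
\[
\{\g h'\in\overline{\Ad G\,\g h}\mid \kappa(f,\g h')=0\}
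\]
is not empty. It is stable under the connected solvable algebraic group with
Lie algebra $\C T\oplus\C f$, so it contains a point $\g h'$ normalized by $T$
and $f$. We claim that $\g h'\subset\g b^-$.

If not, $\g h'$ meets some $\g g_j$ with $j\ge1$ nontrivially. Applying
$\ad f$ repeatedly, we find a nonzero $Z\in\g h'\cap\g g_1$, and
$A:=[f,Z]$ is a nonzero element of $\g h'\cap\g t$. Let $\bar A$ be the
conjugate of $A$ with respect to the real form $\g a$ of $\g t$. By
interpolation, $\ad\bar A$ is a polynomial in $\ad A$. Hence
$[Z,\bar A]\in\g h'$, and
\[
0=\kappa(f,[Z,\bar A])=\kappa(A,\bar A)=\textstyle\sum_\alpha|\alpha(A)|^2>0 .
\]
This is absurd, so $\g h'$ is solvable.
\end{proof}

\section{Tmu and Rho}\label{hard}

The following proposition completes the equivalence of the four algebraic
conditions.

\begin{Prop}\label{tmurho}
One has $Tmu(\g g,\g h)\Longrightarrow Rho(\g g,\g h)$.
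\end{Prop}

\subsection{The Steinberg module}

\bq
We show that $Tmu$ produces a small $\g h$-submodule in $\St$.
\eq

Let $\mathbf G$ be the simply connected Chevalley group scheme over
$\mathbb Z$ with complex Lie algebra $\g g$. Let $k$ be an algebraically
closed field of characteristic $p>0$. We denote by $\g g_k,\g b_k,\g n_k,\g t_k$
the Lie algebras over $k$ given by the Chevalley basis.

A subalgebra $\g r\subset\g g_k$ is \emph{restricted} if it is stable under
$x\mapsto x^{[p]}$. Its restricted enveloping algebra is
$\bu(\g r)=U(\g r)/(x^p-x^{[p]})$. By $\g r$-module we mean
$\bu(\g r)$-module; every $\mathbf G_k$-module is one. We use three classical
results.

\begin{Fact}\label{modular}
$(i)$ {\rm(Restricted PBW theorem \cite[Ch.~V]{Jac})} If $x_1,\dots,x_d$ is
a basis of $\g r$, the monomials $x_1^{a_1}\cdots x_d^{a_d}$ with
$0\le a_i\le p-1$ form a basis of $\bu(\g r)$.

$(ii)$ {\rm(Berkson \cite{Be})} The algebra $\bu(\g r)$ is Frobenius. In
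particular its finite-dimensional projective modules are injective.

$(iii)$ {\rm(Curtis, Steinberg \cite[II.3.15, II.3.18]{Jan})} The simple
$\mathbf G_k$-module $\St$ of highest weight $(p-1)\delta$ has dimension
$p^{\dim\g n}$ and is simple as a $\g g_k$-module.
\end{Fact}

Let $M$ be the simple $\mathbf G_k$-module of highest weight $\delta$. The
longest element of the Weyl group sends $\delta$ to $-\delta$. So $M$ and
$\St$ are self-dual, with lowest weights $-\delta$ and $-(p-1)\delta$.

\begin{Lem}\label{key}
Let $\g r\subset\g g_k$ be a restricted subalgebra such that
$\g r\cap\Ad g\,\g n_k=\{0\}$ for some $g\in\mathbf G(k)$. Then
$\Hom_{\g r}(M,\St)\neq0$.
\end{Lem}

\begin{proof}
Since $M$ and $\St$ are $\mathbf G_k$-modules, we can conjugate $\g r$ and
assume $g=1$. The restricted algebra $\g c:=\g r\cap\g b_k$ then embeds in
$\g b_k/\g n_k\simeq\g t_k$. The algebra $\bu(\g t_k)$ is a product of copies
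of $k$, hence so is its subalgebra $\bu(\g c)$. Thus every $\g c$-module is
semisimple and projective.

In characteristic $p$, the algebra $\g b_k$ acts on the highest weight line
of $\St$ by the character $(p-1)\delta=-\delta$. Call this module
$k_{-\delta}$. By Fact~\ref{modular}$(iii)$, the natural map
\[
\bu(\g g_k)\otimes_{\bu(\g b_k)}k_{-\delta}\longrightarrow\St
\]
is onto, and both sides have the same dimension, so it is bijective. A basis
of $\g r/\g c$ extends to a basis of $\g g_k/\g b_k$. By
Fact~\ref{modular}$(i)$, the $\g r$-module
\[
P:=\bu(\g r)\otimes_{\bu(\g c)}k_{-\delta}
\]
therefore embeds in $\St$. It is induced from a projective module, so it is
projective. By Fact~\ref{modular}$(ii)$, it is a direct summand of $\St$.

The lowest weight of $M$ makes $k_{-\delta}$ a quotient of $M$ as a
$\g b_k$-module, hence a submodule of $M$ as a $\g c$-module. This gives a
nonzero $\g r$-morphism $P\to M$, which extends to $\St\to M$. Its transpose
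is a nonzero $\g r$-morphism $M\to\St$.
\end{proof}

\subsection{Counting weights}

\bq
We now obtain the inequality $Rho$ up to a factor $\frac{p-2}{p-1}$.
\eq

Fix $Y\in\g a^+$. Every $\mathbf G_k$-module, and in particular $\g g_k$, is
graded by $\R$ if we give degree $\mu(Y)$ to the weight space of weight $\mu$.
These gradings are compatible with the action of $\g g_k$. The \emph{width}
of a nonzero graded space is the difference between its largest and smallest
degrees. Since $\rho_{\g g}(Y)=2\delta(Y)$, one has
\begin{equation}\label{widths}
\operatorname{width}M=\rho_{\g g}(Y),\qquad
\operatorname{width}\St=(p-1)\,\rho_{\g g}(Y).
\end{equation}

\begin{Lem}\label{count}
Let $\g r$ be as in Lemma~\ref{key}, and assume that $\g r$ is graded. Let
$Z_1,\dots,Z_m$ be homogeneous elements, of degrees
$\lambda_1,\dots,\lambda_m$, forming a basis of a complement of $\g r$ in
$\g g_k$. Then
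\[
(p-2)\,\rho_{\g g}(Y)\ \le\ (p-1)\textstyle\sum_i|\lambda_i| .
\]
\end{Lem}

\begin{proof}
Since $\g r$ is graded, the homogeneous components of an $\g r$-morphism are
$\g r$-morphisms. So Lemma~\ref{key} provides a nonzero homogeneous
$\g r$-morphism $M\to\St$. Its image $E$ is a graded $\g r$-submodule of
width at most $\rho_{\g g}(Y)$. As $\St$ is simple, Fact~\ref{modular}$(i)$
gives
\[
\St=\bu(\g g_k)E=\sum_{0\le a_i\le p-1}Z_1^{a_1}\cdots Z_m^{a_m}E .
\]
Hence $\operatorname{width}\St\le\rho_{\g g}(Y)+(p-1)\sum_i|\lambda_i|$, and
we conclude by \eqref{widths}.
\end{proof}

\subsection{Reduction modulo $p$}\label{reduction}

\bq
It remains to bring an arbitrary complex subalgebra into this setting.
\eq

For $Y\in\g g$, the operator equal to $\operatorname{Re}\lambda$ on each
generalized eigenspace of $\ad Y$ with eigenvalue $\lambda$ is a derivation.
It is therefore $\ad Y'$ for an element $Y'$, the \emph{hyperbolic part} of
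$Y$, which is conjugate to an element of $\g a^+$. Every subspace
$V\subset\g g$ stable under $\ad Y$ is stable under $\ad Y'$, and
$\rho_V(Y)=\rho_V(Y')$.

Let $\g h_0$ be the span of the elements of $\g h$ that are nilpotent in
$\g g$.

\begin{Lem}\label{h0}
$(i)$ Every element normalizing $\g h$ normalizes $\g h_0$. In particular
$\g h_0$ is an ideal of $\g h$. The quotient $\g h/\g h_0$ is solvable.

$(ii)$ If $Y\in\g a$ normalizes $\g h$, then $\rho_{\g h}(Y)=\rho_{\g h_0}(Y)$.

$(iii)$ The conditions $Tmu(\g g,\g h)$ and $Tmu(\g g,\g h_0)$ are equivalent.
\end{Lem}

\begin{proof}
$(i)$ If $Y$ normalizes $\g h$, then $e^{t\ad Y}$ permutes the nilpotent
elements of $\g h$. A Levi subalgebra of $\g h$ is spanned by nilpotent
elements, so it lies in $\g h_0$.
$(ii)$ An eigenvector of $\ad Y$ with nonzero eigenvalue is nilpotent.
$(iii)$ The algebras $\g h$ and $\g h_0$ have the same nilpotent elements.
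\end{proof}

\begin{proof}[Proof of Proposition~\ref{tmurho}]
Taking hyperbolic parts and conjugating, it suffices to prove
$2\rho_{\g h}(Y)\le\rho_{\g g}(Y)$ when $Y\in\g a^+$ normalizes $\g h$. By
Lemma~\ref{h0} we may assume $\g h=\g h_0$. We choose
\begin{itemize}
\item a basis $Z_1,\dots,Z_n$ of $\g g$ made of eigenvectors of $\ad Y$, with
eigenvalues $\lambda_1,\dots,\lambda_n$, such that $Z_{m+1},\dots,Z_n$ span $\g h$;
\item a second basis $(X_j)$ of $\g h$, made of nilpotent elements;
\item an element $g\in\mathbf G(\C)$ such that $\g h\cap\Ad g\,\g n=\{0\}$.
\end{itemize}
Let $N\ge n$ be an integer. By adjoining finitely many numbers to $\mathbb Z$,
we get a ring $R\subset\C$ with the following properties.
\begin{itemize}
\item The $Z_i$ span the same $R$-module $\g g_R$ as the Chevalley basis, and
the $X_j$ span the same $R$-module $\g h_R$ as $Z_{m+1},\dots,Z_n$. Thus
$\g h_R=\g h\cap\g g_R$ is a subalgebra.
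\item The element $g$ lies in $\mathbf G(R)$, and some maximal minor of the
injection $\g h_R\oplus\Ad g\,\g n_R\to\g g_R$ is invertible in $R$.
\item The integer $N!$ and the discriminant of $\kappa$ are invertible in $R$.
\end{itemize}
The quotient of $R$ by a maximal ideal is a finite field of characteristic
$p>N$. Let $k$ be its algebraic closure and $\g r:=\g h_R\otimes_Rk$. This is
a graded subalgebra of $\g g_k$ which meets $\Ad g\,\g n_k$ in $\{0\}$, and
the images of $Z_1,\dots,Z_m$ form a basis of a complement.

The subalgebra $\g r$ is restricted. Indeed $(\ad X_j)^p=0$ since $p>n$, and
$\g g_k$ has trivial center since its Killing form is nondegenerate. So
$X_j^{[p]}=0$ in $\g g_k$. By Jacobson's formula \cite[Ch.~V]{Jac}, the
element $(x+y)^{[p]}-x^{[p]}-y^{[p]}$ lies in the Lie algebra generated by
$x$ and $y$, whence $\g r^{[p]}\subset\g r$.

Lemma~\ref{count} now gives
$(p-2)\,\rho_{\g g}(Y)\le2(p-1)\,\rho_{\g g/\g h}(Y)$. Since $p$ is
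arbitrarily large, $\rho_{\g g}(Y)\le2\rho_{\g g/\g h}(Y)$.
\end{proof}

\section{Tem and Rho}\label{tem}

By Lemma~\ref{h0}$(iii)$ and the equivalences already proved,
$Rho(\g g,\g h)$ is equivalent to $Rho(\g g,\g h_0)$. Theorem~\ref{main}
will therefore follow from the next statement.

\begin{Prop}\label{temrho}
One has $Tem(\g g,\g h)\Longleftrightarrow Rho(\g g,\g h_0)$.
\end{Prop}

The connected subgroup $H_0$ with Lie algebra $\g h_0$ is generated by
unipotent one-parameter subgroups. Hence it is algebraic
\cite[2.2, 7.6]{Bo} and has no nontrivial algebraic character. We write
$a\lesssim b$ when $a\le cb$ for a constant $c$ independent of the variables
$t,g,q,x$ below.

\subsection{Coefficients of tempered representations}

\bq
We recall the standard test for temperedness.
\eq

Let $K$ be the maximal compact subgroup of $G$ attached to the Chevalley
basis, $B$ the Borel subgroup with Lie algebra $\g b$, and $L$ a standard
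Levi subgroup, possibly $G$ itself. The Harish-Chandra function $\Xi_L$ is
the coefficient of the $K\cap L$-fixed unit vector in $L^2(L/B\cap L)$. Left
or right translation by elements of a compact set changes $\Xi_L$ by bounded
factors. For $Y\in\g a$ one has $\Xi_L(e^Y)=\prod\alpha(Y)/\sinh\alpha(Y)$,
the product being over the positive roots of $L$
\cite[Ch.~IV, Thm.~5.7]{He}. So, with $d=\dim\g n$,
\begin{equation}\label{xi}
e^{-\rho_{\g l}(Y)}\ \le\ \Xi_L(e^Y)\ \le\ \mathrm{const}\cdot(1+\|Y\|)^d\,e^{-\rho_{\g l}(Y)} .
\end{equation}

\begin{Fact}[Cowling, Haagerup and Howe \cite{CHH}]\label{chh}
Let $\pi$ be a unitary representation of $G$. If $\pi$ is tempered, every
$K$-fixed vector $v$ satisfies $|\langle\pi(g)v,v\rangle|\lesssim\Xi_G(g)$.
Conversely, if every $v$ in a dense subspace satisfies such a bound, then
$\pi$ is tempered.
\end{Fact}

\subsection{The direct implication}

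\bq
We test the coefficients near the base point of $G/H$.
\eq

\begin{proof}[Proof of $\Longrightarrow$ in Proposition~\ref{temrho}]
Let $Y\in\g h_0$. An algebraic subalgebra contains the hyperbolic parts of
its elements, so after conjugation we may assume $Y\in\g a$. Let $\g m$ be a
real $\ad Y$-stable complement of the real Lie algebra of $H$ in $\g g$, and
let $\mu_i$ be the eigenvalues of $\ad Y$ on $\g m$. As $\g m$ is a quotient
of the real vector space $\g g/\g h_0$, one has
$\frac12\sum_i|\mu_i|\le2\rho_{\g g/\g h_0}(Y)$.

In the chart $Z\mapsto e^ZH$ of $G/H$ defined near $0\in\g m$, the element
$e^{tY}$ acts linearly. Let $D\subset\g m$ be a small cube centered at $0$ in
coordinates that diagonalize $\ad Y$. Choose a nonnegative $K$-invariant
half-density $v\in L^2(G/H)$ which is larger than $1_D\,|dZ|^{1/2}$. For
$t\ge0$, the representation $\pi$ in $L^2(G/H)$ satisfies
\[
\langle\pi(e^{tY})v,v\rangle\ \ge\ \vol(D)\prod_ie^{t\mu_i/2}\min(1,e^{-t\mu_i})
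\ \ge\ \vol(D)\,e^{-2t\rho_{\g g/\g h_0}(Y)} .
\]
By Fact~\ref{chh} and \eqref{xi}, the left side is
$\lesssim(1+t)^de^{-t\rho_{\g g}(Y)}$. Hence
$\rho_{\g g}(Y)\le2\rho_{\g g/\g h_0}(Y)$.
\end{proof}

\subsection{A volume estimate}

\bq
An algebraic map can expand strongly only on a small set.
\eq

For a linear map $A$, let $\Lambda A$ be the map induced on the full exterior
algebra. Its matrix entries are the minors of $A$ of all sizes.

\begin{Lem}\label{graph}
Let a complex algebraic group $Q$ act algebraically on a smooth variety $X$
endowed with a Hermitian metric, and let $C\subset X$ be compact. Then
\[
\sup_{q\in Q}\ \int_{C\cap q^{-1}C}\|\Lambda D_xq\|^2\,dx\ <\ \infty .
\]
\end{Lem}

\begin{proof}
Let $n=\dim X$. Cover $C$ by finitely many compact sets, each contained in a
Zariski open set carrying $n$ regular functions with everywhere independent
differentials. Let $C_1,C_2$ be two of them, with functions $(z_i)$ and
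$(w_j)$. It suffices to bound the integral over $C_1\cap q^{-1}C_2$ of the
squared modulus of each minor
$\det\big(\partial(w_j\circ q)/\partial z_i\big)_{j\in J,\,i\in I}$.

Up to sign, this minor is the complex Jacobian of the map
\[
F_q:=\big((z_i)_{i\notin I},\,(w_j\circ q)_{j\in J}\big)
\]
with values in $\C^n$. On the Zariski open set where the minor is defined and
nonzero, the morphism $(q,x)\mapsto(q,F_q(x))$ has finite fibers. Their
cardinality is therefore bounded, say by $\nu$. Moreover $F_q$ sends
$C_1\cap q^{-1}C_2$ into a polydisc independent of $q$. By the change of
variables formula, the integral is $\lesssim\nu$ times the volume of this
polydisc.
\end{proof}

\subsection{The converse implication}

\bq
We apply this estimate in a parabolic subgroup, and then induce.
\eq

\begin{proof}[Proof of $\Longleftarrow$ in Proposition~\ref{temrho}]
By Lemma~\ref{h0}$(i)$, the group $H_0$ is normal in $H$ and $H/H_0$ has a
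dense solvable subgroup. So $H/H_0$ is solvable, hence amenable, and
$L^2(G/H)$ is weakly contained in $\Ind_H^GL^2(H/H_0)=L^2(G/H_0)$
\cite[F.3.5, G.3.2]{BHV}. We may thus assume $H=H_0$.

Write $H=SV$, with $S$ semisimple and $V$ the unipotent radical. By the
Borel--Tits theorem \cite[Prop.~3.1]{BT}, $H$ lies in a parabolic subgroup
$Q$ whose unipotent radical $U$ contains $V$. After conjugation, $Q=LU$ is
standard, $S\subset L$, and $S$ has a Cartan decomposition
$S=K_S\exp(\g a_S)K_S$ with $\g a_S\subset\g a$. We view $\Xi_L$ as a
function on $Q$ through $Q/U\simeq L$. Set $W:=\g q/\g h$. The $\g l$-module
$\g g/\g q$ is dual to $\g u$, so on $\g a_S$ one has
$\rho_{\g g}=\rho_{\g l}+2\rho_{\g u}$ and
$\rho_{\g g/\g h}=\rho_{\g u}+\rho_W$. Our assumption gives
\begin{equation}\label{rhoW}
\rho_{\g l}\le2\rho_W\quad\text{on }\g a_S .
\end{equation}

\medskip\noindent\textbf{First step: an estimate on $X:=Q/H$.}
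Since $\det\Ad_W$ is trivial on $H$, the space $X$ has a $Q$-invariant
volume. We claim that, for every compact $C\subset X$,
\begin{equation}\label{volQ}
\vol(C\cap q^{-1}C)\ \lesssim\ \Xi_L(q)\qquad(q\in Q).
\end{equation}
Let $x_0$ be the base point. Choose a compact set $\Omega=\Omega K_S$ in $Q$
with $C\subset\Omega x_0$. For $x\in C\cap q^{-1}C$, write $x=cx_0$ and
$qx=c'x_0$ with $c,c'\in\Omega$, so that $c'^{-1}qc\in H$. Modifying $c$ and
$c'$ by elements of $K_S$, we get
\[
q=c'\,e^Yv\,c^{-1}\qquad\text{with }Y\in\g a_S,\ v\in V .
\]
Thus $D_xq$ is $\Ad_W(e^Yv)$ composed with maps that are bounded and have
bounded inverses. The group $V$ acts trivially on the simple subquotients of
$W$, so $e^Yv$ and $e^Y$ have the same eigenvalues in $W$. Since $Y$ has
trace zero in $W$, the spectral radius of $\Lambda\Ad_W(e^Yv)$ is
$e^{\rho_W(Y)}$. By \eqref{rhoW}, \eqref{xi} and the inclusion $V\subset U$,
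\[
\|\Lambda D_xq\|^{-2}\ \lesssim\ e^{-2\rho_W(Y)}\ \le\ e^{-\rho_{\g l}(Y)}
\ \le\ \Xi_L(e^Y)\ \lesssim\ \Xi_L(q).
\]
This holds at every $x\in C\cap q^{-1}C$, so Lemma~\ref{graph} yields
\eqref{volQ}.

\medskip\noindent\textbf{Second step: induction to $G$.}
Let $\sigma$ be a unitary representation of $Q$ and $\varphi$ a vector fixed
by $K\cap Q$. Since $G=KQ$, the representation $\pi=\Ind_Q^G\sigma$ has the
$K$-fixed vector $\tilde\varphi(kq):=\chi(q)\sigma(q)^{-1}\varphi$, where
$\chi$ is the positive character of $Q$ that makes induction unitary.
Choosing $q_k\in Q$ with $g^{-1}k\in Kq_k$, one has
\begin{equation}\label{ind}
\langle\pi(g)\tilde\varphi,\tilde\varphi\rangle
=\int_K\chi(q_k)\,\langle\varphi,\sigma(q_k)\varphi\rangle\,dk .
\end{equation}
For $\sigma=L^2(Q/B)$ and its spherical unit vector, one has $\pi=L^2(G/B)$,
and \eqref{ind} reads $\Xi_G(g)=\int_K\chi(q_k)\,\Xi_L(q_k)\,dk$.

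Take now $\sigma=L^2(X)$, so that $\pi=L^2(G/H)$, and $\varphi=1_C$ with $C$
compact and $K\cap Q$-invariant. Then \eqref{volQ} and \eqref{ind} give
\[
\langle\pi(g)\tilde\varphi,\tilde\varphi\rangle\ \lesssim\ \Xi_G(g).
\]
As a function on $G/H$, the vector $\tilde\varphi$ is nonnegative, and it is
bounded below by a positive constant on $KC$. Every compact subset of $G/H$
lies in such a set $KC$. So for every $\psi\in C_c(G/H)$, the function
$|\psi|$ is at most a multiple of some $\tilde\varphi$, whence
$|\langle\pi(g)\psi,\psi\rangle|\lesssim\Xi_G(g)$. By Fact~\ref{chh}, the
representation $L^2(G/H)$ is tempered.
\end{proof}

Propositions~\ref{rhosla}, \ref{orbsla}, \ref{tmurho} and \ref{temrho}
together prove Theorem~\ref{main}.

\end{document}
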